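# A short proof of Dehornoy's annulus theorem for Lorenz knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that the zeroes of the Alexander polynomial of a Lorenz knot of genus $g$ and braid index $b$ lie in the annulus $(2g)^{-4/(b-1)}\le |z|\le (2g)^{4/(b-1)}$. We give a one-page proof, which applies the triangle inequality twice to a fixed vector of the Burau matrix. It yields a smaller annulus that does not depend on the genus. In a separate section we show that the constant $4$ can be replaced by $1$, and that its optimal value as $b\to\infty$ is $1/2$.

## 1. Introduction

Throughout, $K$ is a nontrivial Lorenz knot, with genus $g$, braid index $b\ge2$ and Alexander polynomial $\Delta_K$. Zeroes are taken in $\mathbb C\setminus\{0\}$. For the unknot there are no zeroes.

**Theorem (Dehornoy [4]).** *Every zero $z$ of $\Delta_K$ satisfies $(2g)^{-4/(b-1)}\le |z|\le (2g)^{4/(b-1)}$.*

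**Previous work.** The proof in [4] decomposes the fibre surface as a nonstandard iterated Murasugi sum. It computes the homological monodromy on several types of cycles and then follows their growth under iteration. I know of no other proof of the full statement. Dehornoy [5] later gave a shorter argument, which also bounds the geometric dilatation, for special families whose Young diagram is a long rectangle with boundedly many extra cells.

The Burau representation has been used on related problems. Kang, Matsusaka and Park [8, Theorem 6.10] computed the Burau matrix of a Lorenz braid explicitly, in order to study the degree and coefficients of $\Delta_K$. Krishna and Morton [10] found the first terms of the Alexander polynomial of a positive braid knot with a full twist. Dunfield and Tiozzo [6] studied the zeroes for positive 3-braids and found a zero-free region.

**What is new.** The main contribution is a short proof of the following stronger statement.

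**Theorem 1.** *Every zero $z$ of $\Delta_K$ satisfies*
$$(2b^2+2)^{-1/b}\le |z|\le (2b^2+2)^{1/b}.$$
*This annulus is contained in Dehornoy's.*

The proof is Section 3. It uses no monodromy, Murasugi sums or special homology bases. Its inputs are Burau's formula, the symmetry of $\Delta_K$, and the classical computation of the braid index and genus of a Lorenz knot, which [4] also needs. In view of [8], I claim no novelty for the existence of an explicit Burau formula such as Lemma 2. The new point is that, in this form, it bounds the zeroes directly.

Section 4 is not needed for Theorem 1. It answers the question in [4, §3.2] of whether Dehornoy's bound is optimal.

## 2. Definitions and two classical facts

**Lorenz braids.** Let $n=p+q$ with $p,q\ge1$, and read braids on $n$ strands from top to bottom. Call a strand *left* if it starts in one of the positions $1,\dots,p$, and *right* otherwise. A *Lorenz braid* is a positive braid word in which every letter $\sigma_k$ exchanges a left strand in position $k$ with a right strand in position $k+1$. A *Lorenz knot* is a knot that is the closure of such a braid [2]. In the language of [4], the left and right strands are the two families of grid lines of the Young diagram.

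For $0\le k\le n$, put
$$i_k=\text{the number of right strands that end in positions }1,\dots,k .$$
The sequence $(i_k)$ is nondecreasing, and $k-i_k$ is the number of left strands that end in these positions. So $0\le i_k\le q$ and $0\le k-i_k\le p$.

If the closure is a knot, no strand ends where it starts. Since strands of the same kind never cross, the strand ending in position $1$ must then be right, and the strand ending in position $n$ must be left. Hence
$$i_k\ge1\quad\text{for }k\ge1,\qquad\qquad p+i_k>k\quad\text{for }k<n. \tag{1}$$

**Fact A (braid index and genus).** *For a Lorenz knot, $b=i_p$ and $2g\ge b(b-1)$.*

The number $i_p$ is the *trip number*. Birman and Williams showed that $K$ is the closure of a braid on $i_p$ strands which is a full twist times a positive word [2, §5]; see also [1, Lemma 1 and its proof]. Franks and Williams [7] showed that any braid of this form realizes the braid index. The positive word has at least $b-1$ letters, because its permutation is a $b$-cycle, and the full twist has $b(b-1)$ letters. The genus bound now follows from the formula $2g=c-m+1$ for a knot that is the closure of a positive braid with $c$ crossings and $m$ strands [2, 12].

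**The reduced Burau representation.** Fix $t\in\mathbb C\setminus\{0\}$. Write vectors of $\mathbb C^{n-1}$ as $x=(x_0,x_1,\dots,x_n)$ with $x_0=x_n=0$. The letter $\sigma_k$ changes only the $k$th coordinate, by
$$x_k\ \longmapsto\ t\,x_{k-1}-t\,x_k+x_{k+1}.$$
Applying the letters of a word $\beta$ from left to right gives a linear map $B_\beta(t)$.

**Fact B (Burau [3]; see [9, §§3.3–3.4]).** *If the closure of an $n$-strand braid $\beta$ is a knot $K$, then, up to a factor $\pm t^m$,*
$$\det\big(I-B_\beta(t)\big)=(1+t+\dots+t^{n-1})\,\Delta_K(t).$$

Recall also that the set of zeroes of $\Delta_K$ is invariant under $z\mapsto1/z$.

## 3. Proof of Theorem 1

**Lemma 2.** *If $\beta$ is a Lorenz braid, the $k$th coordinate of $B_\beta(t)x$ is $x_{p+i_k}+t^{i_k}(x_{k-i_k}-x_p)$.*

*Proof.* Put $f(a,i)=x_{p+i}+t^i(x_a-x_p)$. We claim that at every level of the braid the $k$th coordinate is $f(a,i)$, where $a$ and $i$ count the left and right strands in positions $1,\dots,k$ at that level. This holds at the top, since $f(a,0)=x_a$ and $f(p,i)=x_{p+i}$.

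Just above a letter $\sigma_k$, the counts at $k-1,k,k+1$ have the form $(a,i)$, $(a+1,i)$, $(a+1,i+1)$. The letter changes the count at $k$ to $(a,i+1)$ and changes no other count. It changes the $k$th coordinate to
$$t f(a,i)-t f(a+1,i)+f(a+1,i+1)=t^{i+1}(x_a-x_{a+1})+f(a+1,i+1)=f(a,i+1).$$
This proves the claim, and the lemma is the claim at the bottom level. ∎

*Proof of Theorem 1.* By symmetry it suffices to consider a zero $t$ with $r=|t|<1$. By Fact B and Lemma 2, there is a vector $x\ne0$ with $x_0=x_n=0$ and
$$x_k=x_{p+i_k}+t^{i_k}(x_{k-i_k}-x_p)\qquad(0\le k\le n). \tag{2}$$
Put
$$U=\max_{p\le k\le n}|x_k|,\qquad V=\max_{0\le k\le p}|x_k-x_p| .$$

*The left half.* Subtracting $x_p$ from (2) gives
$$|x_k-x_p|\le 2U+r^{i_k}V\qquad(0\le k\le p). \tag{3}$$
For $k\ge1$ we have $i_k\ge 1$ by (1), and for $k=0$ the left side is $|x_p|\le U$. Hence $V\le 2U+rV$, that is,
$$V\le\frac{2U}{1-r}. \tag{4}$$
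In particular $U>0$, because $U=V=0$ would force $x=0$.

*The right half.* For $p\le k<n$, put $k'=p+i_k$. Then $k<k'\le n$ by (1), and $k'-p\ge i_p=b$. By (2),
$$|x_k|\le|x_{k'}|+r^{k'-p}\,V .$$
Iterate $k\mapsto k'$ until it reaches $n$, where $x_n=0$. The exponents that occur are distinct integers, all at least $b$. Hence
$$U\le (r^b+r^{b+1}+\cdots)\,V=\frac{r^b}{1-r}\,V. \tag{5}$$

*Conclusion.* Since $U>0$, inequalities (4) and (5) give
$$(1-r)^2\le 2r^b. \tag{6}$$
Using $1-r^b\le b(1-r)$, we obtain
$$1-2r^b\le(1-r^b)^2\le b^2(1-r)^2\le 2b^2r^b .$$
So $r^{-b}\le 2b^2+2$, which is the stated bound.

Finally, Fact A gives $2g\ge b\ge2$. Therefore $2b^2+2\le b^4\le(2g)^4$, and so $(2b^2+2)^{1/b}\le(2g)^{4/(b-1)}$. ∎

This completes the proof of Dehornoy's theorem.

## 4. Complement: the best constant

Let $\rho(K)$ be the largest modulus of a zero of $\Delta_K$, and put
$$\kappa(K)=\frac{(b-1)\log\rho(K)}{\log 2g}.$$
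Dehornoy's theorem says that $\kappa(K)\le4$. The arXiv version of [4] states its criterion for non-Lorenz knots with threshold $1$, although the theorem there gives only the threshold $4$. Part (a) below justifies the threshold $1$.

**Theorem 3.**

(a) *Every nontrivial Lorenz knot satisfies $\kappa(K)\le1$.*

(b) *Every nontrivial Lorenz knot satisfies $\rho(K)^b\le 5b+1$. Hence $\kappa(K)\le\frac12+o(1)$ as $b\to\infty$, uniformly in $K$.*

(c) *For odd $b\ge3$, the closure $K_b$ of $\sigma_1^{b+1}(\sigma_1\cdots\sigma_{b-1})^{b+1}$ is a Lorenz knot with braid index $b$ and $2g=b^2+1$. For large odd $b$ it satisfies $\rho(K_b)^{b+1}\ge b/(2\log b)$. Hence $\kappa(K_b)\to\frac12$.*

Thus the constant $4$ in Dehornoy's theorem cannot be replaced by any number below $1/2$.

*Proof of (a).* If $b=2$, then $K$ is a torus knot and $\rho(K)=1$. Let $b\ge3$, let $t$ be a zero with $r=|t|<1$, and put $Y=r^{-(b-1)}$. The inequality $2\sinh(u/2)\ge u$ for $u\ge0$ gives $1-r\ge\sqrt r\,\log(1/r)$. So (6) implies
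$$Y(\log Y)^2\le2(b-1)^2 .$$
If $Y>b(b-1)$, then $Y>6$ and $(\log Y)^2>2$, which contradicts this inequality. Thus $Y\le b(b-1)\le2g$. ∎

*Proof of (b).* Keep the notation of Section 3 and put $X=r^b/(1-r)$. Then (4) reads $r^bV\le2UX$.

For $p\le k<n$, put $a=k-i_k$. Consecutive terms of the sequence $(i_j)$ differ by at most $1$, so $i_a\ge i_p-(p-a)$. Equivalently, $i_k+i_a\ge b+k-p$. By (2) and (3),
$$|x_k|\le|x_{k'}|+r^{i_k}\big(2U+r^{i_a}V\big)\le|x_{k'}|+2U\big(r^{k'-p}+Xr^{k-p}\big).$$
Iterate as before. The terms $r^{k'-p}$ sum to at most $X$, and the terms $r^{k-p}$ sum to at most $1+X$. Hence $U\le2U(2X+X^2)$, which forces $X>1/5$.

It follows that $1-r^b\le b(1-r)\le5b\,r^b$, so $r^{-b}\le5b+1$. By Fact A,
$$\kappa(K)\le\frac{\log(5b+1)}{\log\big(b(b-1)\big)}=\tfrac12+o(1).\qquad∎$$

*Proof of (c).* Since $b+1$ is even, the permutation of the braid is a $b$-cycle, so $K_b$ is a knot. By Birman and Kofman [1, Theorem 1], the closure of any braid $\prod_j(\sigma_1\cdots\sigma_{r_j-1})^{s_j}$ with $2\le r_1\le r_2\le\cdots$ and all $s_j>0$ is a Lorenz link. So $K_b$ is a Lorenz knot. Our braid is positive, contains a full twist and has $b(b+1)$ crossings. The results quoted after Fact A therefore give braid index $b$ and $2g=b^2+1$.

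Morton [11] computed the Alexander polynomials of such twisted torus knots. Here it is enough to exhibit a fixed vector. Take $t=-r$ with $0<r<1$, and put $T=t^{b+1}=r^{b+1}$. Let $e_1,\dots,e_{b-1}$ be the standard basis, and let $\phi(x)=x_2-(1+t)x_1$.

The letter $\sigma_1$ acts by $x\mapsto x+\phi(x)e_1$, and it multiplies $\phi(x)$ by $-t=r$. So $\sigma_1^{b+1}$ acts by
$$x\mapsto x+s\,\phi(x)e_1,\qquad s=\frac{1-T}{1-r}.$$

By Lemma 2 with $p=1$, the word $\sigma_1\cdots\sigma_{b-1}$ acts by $(Dx)_k=x_{k+1}-t^kx_1$ for $1\le k\le b-1$. Thus
$$De_1=-(t,t^2,\dots,t^{b-1}),\qquad D^je_1=t^be_{b+1-j}\quad(2\le j\le b).$$
These vectors span $\mathbb C^{b-1}$ and $D^be_1=t^be_1$, so $D^b=t^bI$. Put $A=D^{b+1}=t^bD$. Then $A^b=T^bI$, and
$$\phi(Ae_1)=T,\qquad\phi(A^{b-1}e_1)=-rT^{b-1},\qquad\phi(A^be_1)=-(1-r)T^b,$$
while $\phi(A^je_1)=0$ for $2\le j\le b-2$.

The convergent sum $x=\sum_{j\ge1}A^je_1$ satisfies $x=A(x+e_1)$. The whole braid sends $x$ to $A(x+s\phi(x)e_1)$. So $x$ is a nonzero fixed vector whenever $h(r):=s\phi(x)$ equals $1$. Since $b\ge3$,
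$$h(r)=\frac{1-T}{1-r}\cdot\frac{T-rT^{b-1}-(1-r)T^b}{1-T^b}\ \ge\ \frac{T(1-T)^2}{1-r}.$$
The function $h$ is continuous on $(0,1)$ and tends to $0$ as $r\to0$.

Choose $r_0$ with $T_0:=r_0^{b+1}=2(\log b)/b$. Then $1-r_0\le\log(1/r_0)\le(\log b)/b=T_0/2$. So $h(r_0)\ge2(1-T_0)^2>1$ for large $b$, and $h(r)=1$ for some $r\in(0,r_0)$.

For this $r$, Fact B shows that $t=-r$ is a zero of $\Delta_{K_b}$, because $1+t+\dots+t^{b-1}\ne0$. By symmetry, $\rho(K_b)^{b+1}\ge1/T_0=b/(2\log b)$. Together with (b) and $2g=b^2+1$, this gives $\kappa(K_b)\to\frac12$. ∎
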